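# A short proof of the main theorems of fermionic optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duvenhage, van Zyl and Zurlo proved that fermionic transport plans correspond bijectively to even ordinary transport plans, and deduced the metric properties of fermionic Wasserstein distances. We give short proofs of both theorems in full generality. The bijection multiplies the odd–odd part of a plan by $-i$, and its positivity is a check of four signs. The triangle inequality reduces to the triangle inequality for three explicit vectors in a Hilbert space.

## 1. Known results and what is new

The paper [DZZ] has two central results.

**The correspondence** [DZZ, Theorem 5.8; Corollaries 5.10, 5.11, 5.13] identifies fermionic plans with even ordinary plans and with even channels. Its proof occupies Sections 4 and 5 of that paper. It constructs the cyclic representation of a plan, at first by possibly unbounded operators, and twists it by a Klein automorphism. It then verifies, in each direction, that the result is a cyclic $*$-representation. Bijectivity is deduced from the channel representation of ordinary plans [DS].

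**The metric theorem** [DZZ, Theorem 6.6] is deduced from the correspondence and the ungraded theorem [DSS, Theorem 7.10], which builds on [D1, D2]. There the triangle inequality rests on relative tensor products of von Neumann bimodules; see [D1, Section 4].

These are the simplest earlier proofs I know. For a related distance, Wirth [W] proved the triangle inequality using Kraus operators and an integral representation of the cost.

This note replaces the two substantial steps by elementary lemmas.

1. Lemma 3 gives the bijection by an explicit formula. It holds for arbitrary graded $*$-algebras and uses no representation, norm or channel.
2. Lemma 4 gives the triangle inequality. It holds for arbitrary Hilbert space contractions and uses no bimodule or tensor product.

We also weaken the hypotheses under which distance zero implies isomorphism. Propositions 6.9 and 6.10 of [DZZ] assume that both sets of coordinates are closed under adjoints. Proposition 6.9 also assumes distance zero in both directions. Theorem 2(c) below contains both.

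The remaining arguments are standard, and are included to make the proof complete. Dual maps are due to [AC], and the channel representation is in [BCM, DS]. The symmetry argument follows [D1, Section 5]. That zero cost gives a homomorphism is in [DSS, Lemma 8.10].

No result on transport is assumed. We use basic von Neumann algebra theory, the Kadison–Schwarz inequality, and Tomita–Takesaki theory, which already enters the definitions. Theorem 2(c) also uses Choi's multiplicative domain theorem. The applications to detailed balance in [DZZ, Section 7] are not treated here.

## 2. Definitions and statements

### Gradings

Inner products are linear in the second variable. A *grading* of a unital $*$-algebra is a $*$-automorphism $\gamma$ with $\gamma^2=\mathrm{id}$. An element $a$ is homogeneous of degree $|a|\in\{0,1\}$ if $\gamma(a)=(-1)^{|a|}a$. Formulas containing degrees are stated for homogeneous elements. A linear map is *even* if it preserves degrees. A functional is *even* if it vanishes on odd elements. A *state* is a linear functional $f$ with $f(1)=1$ and $f(x^*x)\ge0$ for all $x$.

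Write $A\odot C$ for the ordinary algebraic tensor product. The *Fermi tensor product* $A\hat\otimes C$ is the same vector space with the operations
$$
(a_1\hat\otimes c_1)(a_2\hat\otimes c_2)=(-1)^{|c_1||a_2|}a_1a_2\hat\otimes c_1c_2,
\qquad
(a\hat\otimes c)^*=(-1)^{|a||c|}a^*\hat\otimes c^* .
$$
Both products are graded by total degree modulo 2.

Let $(A,\mu)$ and $(B,\nu)$ be graded von Neumann algebras with even faithful normal states. They act in standard form on $H_\mu$ and $H_\nu$, with cyclic and separating vectors $\Lambda_\mu$ and $\Lambda_\nu$ representing the states. The following notation applies to either algebra, and we drop subscripts when they are clear.

Let $J$ and $\Delta$ be the modular conjugation and modular operator, so that $Ja^*\Lambda=\Delta^{1/2}a\Lambda$. Put $\sigma_t=\operatorname{Ad}\Delta^{it}$ and $j(x)=Jx^*J$.

The self-adjoint unitary $g:a\Lambda\mapsto\gamma(a)\Lambda$ grades the Hilbert space and the operators on it. It commutes with $a\Lambda\mapsto a^*\Lambda$, hence with $J$ and $\Delta$. Let $g^{1/2}$ be $1$ on even vectors and $-i$ on odd vectors. The *Klein map* is the even $*$-automorphism $\kappa=\operatorname{Ad}g^{1/2}$, and the *twisted commutant* of $B$ is $B^\wr=\kappa(B')$. Since $\Lambda$ is even,
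$$
\kappa(b')\Lambda=(-i)^{|b'|}\,b'\Lambda. \tag{1}
$$

We use two elementary facts.

**(U)** *An element $b\in B$ is determined by the numbers $\langle\Lambda,bc\Lambda\rangle$, where $c$ ranges over $B'$, or alternatively over $B^\wr$.*

Indeed, $B^\wr\Lambda=B'\Lambda$ is dense. So these numbers determine $b^*\Lambda$, and hence $b$.

**(RN)** *Let $\Lambda$ be cyclic for a von Neumann algebra $M$. Let $f$ be a positive functional on $M$ dominated by a multiple of $\langle\Lambda,\cdot\,\Lambda\rangle$. Then $f(m)=\langle\Lambda,tm\Lambda\rangle$ for a unique $t\in M'$, and $t\ge0$.*

This is the commutant Radon–Nikodym theorem [BR, Theorem 2.3.19]. The operator $t$ represents the bounded positive form $(m\Lambda,n\Lambda)\mapsto f(m^*n)$.

### Duals

A *Markov map* is a unital positive linear map $E:A\to B$ with $\nu\circ E=\mu$. A *channel* is a completely positive Markov map.

The *dual* of a Markov map $E$ is the Markov map $E':B'\to A'$ determined by
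$$
\langle\Lambda_\mu,aE'(b')\Lambda_\mu\rangle=\langle\Lambda_\nu,E(a)b'\Lambda_\nu\rangle. \tag{2}
$$
It exists by (RN) and linearity: for $b'\ge0$, the right side is a positive functional of $a$ dominated by $\|b'\|\mu$. The *KMS dual* is the Markov map $E^\sigma=jE'j:B\to A$.

Suppose $E$ is even. Then (2) vanishes when $|a|\ne|b'|$, so $E'$ and $E^\sigma$ are even. The *twisted dual* is $E^\wr=\kappa E'\kappa^{-1}$. By (1) and (2), it satisfies
$$
\langle\Lambda_\mu,aE^\wr(c)\Lambda_\mu\rangle=\langle\Lambda_\nu,E(a)c\Lambda_\nu\rangle
\qquad(c\in B^\wr). \tag{3}
$$

### Plans and systems

Let $T^\gamma(\mu,\nu)$ be the set of even states on $A\odot B'$ with marginals $\mu$ and $\langle\Lambda_\nu,\cdot\,\Lambda_\nu\rangle$. The set $T^{\rm F}(\mu,\nu)$ of *fermionic plans* is defined in the same way on $A\hat\otimes B^\wr$. In [DZZ], evenness is expressed by the equivalent condition that $\gamma$ can be moved from one tensor factor to the other.

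Fix an index set $\Upsilon$ and an integer $d\ge1$. A *graded system* $\mathbf A=(A,\alpha,\mu,k)$ consists of $(A,\mu)$, even Markov maps $\alpha_\upsilon:A\to A$ for $\upsilon\in\Upsilon$, and coordinates $k_1,\dots,k_d\in A$. The maps $\alpha_\upsilon$ need not be completely positive, and the coordinates are arbitrary.

Given a second system $\mathbf B=(B,\beta,\nu,l)$, define three sets of pairs of maps:
$$
\begin{aligned}
D_0&=\{(\alpha_\upsilon,\beta_\upsilon):\upsilon\in\Upsilon\},\\
D_\sigma&=D_0\cup\{(\sigma^\mu_t,\sigma^\nu_t):t\in\mathbb R\},\\
D_{\sigma\sigma}&=D_\sigma\cup\{(\alpha_\upsilon^\sigma,\beta_\upsilon^\sigma):\upsilon\in\Upsilon\}.
\end{aligned}
$$
For $\bullet\in\{0,\sigma,\sigma\sigma\}$, let $T^{\rm F}_\bullet(\mathbf A,\mathbf B)$ consist of the $f\in T^{\rm F}(\mu,\nu)$ such that
$$
f(\phi(a)\hat\otimes c)=f(a\hat\otimes\psi^\wr(c))
\qquad\text{for all }(\phi,\psi)\in D_\bullet,\ a\in A,\ c\in B^\wr. \tag{4}
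$$
Define $T^\gamma_\bullet(\mathbf A,\mathbf B)\subset T^\gamma(\mu,\nu)$ likewise, using $\odot$, $B'$ and $\psi'$. In [DZZ] this set is written $T_\bullet(\mathbf A^\gamma,\mathbf B^\gamma)$, and the subscript $0$ is omitted.

**Theorem 1 (correspondence).**

(a) *The formula*
$$
\hat\omega(a\hat\otimes\kappa(b'))=(-i)^{|b'|}\,\omega(a\odot b') \tag{5}
$$
*defines an affine bijection $\omega\mapsto\hat\omega$ from $T^\gamma(\mu,\nu)$ onto $T^{\rm F}(\mu,\nu)$.*

(b) *Both sets are in bijection with the even channels $E:A\to B$, through*
$$
\omega_E(a\odot b')=\langle\Lambda,E(a)b'\Lambda\rangle,
\qquad
\hat\omega_E(a\hat\otimes c)=\langle\Lambda,E(a)c\Lambda\rangle. \tag{6}
$$
*Either formula determines $E$ as a function, and $E$ is normal.*

(c) *For each $\bullet$,*
$$
\omega_E\in T^\gamma_\bullet(\mathbf A,\mathbf B)
\iff \hat\omega_E\in T^{\rm F}_\bullet(\mathbf A,\mathbf B)
\iff E\phi=\psi E\ \text{ for all }(\phi,\psi)\in D_\bullet .
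$$

The *cost* of the plan $\hat\omega_E$ is
$$
I_{\mathbf A,\mathbf B}(E)=\sum_{m=1}^d\Big[\mu(k_m^*k_m)+\nu(l_m^*l_m)-2\operatorname{Re}\nu\big(E(k_m)^*l_m\big)\Big].
$$
It is nonnegative, as shown in Section 4. The *fermionic Wasserstein distance* $W^{\rm F}_\bullet(\mathbf A,\mathbf B)$ is the infimum of the square root of the cost over $T^{\rm F}_\bullet(\mathbf A,\mathbf B)$.

**Theorem 2 (metric properties).**

(a) *Each $W^{\rm F}_\bullet$ is finite and nonnegative, vanishes on the diagonal, and satisfies the triangle inequality. The infimum defining it is attained.*

(b) *$W^{\rm F}_{\sigma\sigma}$ is symmetric.*

(c) *Suppose $k$ and $l$ generate the von Neumann algebras $A$ and $B$. Assume one of the following:*

- *(i) $W^{\rm F}_0(\mathbf A,\mathbf B)=0$, and $\{k_1,\dots,k_d\}$ is closed under adjoints;*
- *(ii) $W^{\rm F}_\sigma(\mathbf A,\mathbf B)=0$.*

*Then the systems are isomorphic: there is an even $*$-isomorphism $E:A\to B$ with $\nu E=\mu$, $E\alpha_\upsilon=\beta_\upsilon E$ and $E(k_m)=l_m$ for all $\upsilon,m$.*

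## 3. Proof of the correspondence

**Lemma 3.** *Let $A$ and $C$ be any graded unital $*$-algebras. Define a degree-preserving linear bijection*
$$
\Phi:A\odot C\to A\hat\otimes C,\qquad \Phi(a\odot c)=i^{|c|}\,a\hat\otimes c .
$$
*Then $f\mapsto f\circ\Phi$ is a bijection from the even states of $A\hat\otimes C$ onto the even states of $A\odot C$. It preserves both marginals.*

*Proof.* We claim that
$$
\Phi(x)^*\Phi(y)=\Phi(x^*y)\qquad\text{whenever }x,y\text{ have the same total degree}. \tag{7}
$$
Both sides are sesquilinear, so take $x=a_1\odot c_1$ and $y=a_2\odot c_2$ with homogeneous factors. Put $p=|c_1|$ and $q=|c_2|$. Equality of total degrees means $|a_1|+|a_2|\equiv p+q\pmod 2$. Therefore
$$
\Phi(x)^*\Phi(y)=i^{\,q-p}(-1)^{p(p+q)}\;a_1^*a_2\hat\otimes c_1^*c_2 .
$$
For $(p,q)=(0,0),(0,1),(1,0),(1,1)$, the scalar is $1,i,i,1$ respectively. In each case it equals $i^{|c_1^*c_2|}$, which proves (7).

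If $f$ is an even functional and $x=x_0+x_1$ is split into its even and odd parts, then
$$
f(x^*x)=f(x_0^*x_0)+f(x_1^*x_1).
$$
So, on either algebra, positivity of an even functional need only be tested on homogeneous $x$. By (7), an even $f$ is positive if and only if $f\circ\Phi$ is.

Finally, $\Phi(a\odot1)=a\hat\otimes1$ for all $a$, and $\Phi(1\odot c)=1\hat\otimes c$ for even $c$. For odd $c$, both second marginals vanish. ∎

The phase $i$ is that of the classical Klein twist; see [CDF]. The point of (7) is that the twist can be applied to the state directly, although $\Phi$ is not in general a homomorphism.

**Proof of Theorem 1(a).** Apply Lemma 3 with $C=B'$, and identify $B'$ with $B^\wr$ by $\kappa$. This is an even $*$-isomorphism that preserves the vector state of $\Lambda$. ∎

*This is the same bijection as in [DZZ].* There, the image of $\omega$ is defined to have the value
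$$
\langle\Omega,\pi(a\odot1)\,h^{1/2}\pi(1\odot b')h^{-1/2}\,\Omega\rangle
$$
at $a\hat\otimes\kappa(b')$. Here $(\pi,\Omega)$ is the cyclic representation of $\omega$, and $h^{1/2}$ is $1$ on even vectors and $-i$ on odd vectors. Since $\Omega$ is even and $\pi(1\odot b')\Omega$ has degree $|b'|$, this value is the right side of (5). The inverse in [DZZ] exchanges $h^{1/2}$ and $h^{-1/2}$, and so multiplies by $i^{|b'|}$.

**Proof of Theorem 1(b).** Define $\omega_E$ by (6) for any linear map $E:A\to B$. For $x=\sum_r a_r\odot b_r'$,
$$
\omega_E(x^*x)=\sum_{r,s}\big\langle b_r'\Lambda,\;E(a_r^*a_s)\,b_s'\Lambda\big\rangle. \tag{8}
$$
As $B'\Lambda$ is dense, $\omega_E$ is positive exactly when all matrices $(E(a_r^*a_s))_{r,s}$ are positive. That is complete positivity of $E$.

By (U), the two marginal conditions say that $\nu E=\mu$ and $E(1)=1$. Also $\omega_E\circ(\gamma\odot\gamma)=\omega_{\gamma E\gamma}$, so $\omega_E$ is even exactly when $E$ is. Thus $\omega_E\in T^\gamma(\mu,\nu)$ if and only if $E$ is an even channel.

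Now let $\omega\in T^\gamma(\mu,\nu)$. For $a\ge0$ and $b'\ge0$, both $a\odot b'$ and $(\|a\|-a)\odot b'$ have the form $x^*x$. Hence
$$
0\le\omega(a\odot b')\le\|a\|\,\langle\Lambda,b'\Lambda\rangle .
$$
By (RN) with $M=B'$, there is $E(a)\in B$ with $\omega(a\odot b')=\langle\Lambda,E(a)b'\Lambda\rangle$ for all $b'$. Positive elements span $A$, so such an $E(a)$ exists for every $a$. By (U) it is linear in $a$. Thus $\omega=\omega_E$.

The second formula in (6) follows from the first by (1) and (5). Uniqueness of $E$ is (U). For normality, let $a_\lambda\uparrow a$. The positive element $E(a)-\sup_\lambda E(a_\lambda)$ is annihilated by the faithful state $\nu$, so it is zero. ∎

**Proof of Theorem 1(c).** By (6), and by (3) applied to $\psi$, condition (4) for $\hat\omega_E$ reads
$$
\langle\Lambda,E(\phi(a))\,c\Lambda\rangle=\langle\Lambda,\psi(E(a))\,c\Lambda\rangle .
$$
By (U), this says $E\phi=\psi E$. The argument for $\omega_E$ is the same, with (2) in place of (3). ∎

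## 4. Proof of the metric properties

For a contraction $U$ between Hilbert spaces, put
$$
Q_U(x,y)=\|x\|^2+\|y\|^2-2\operatorname{Re}\langle Ux,y\rangle
=\|Ux-y\|^2+\big(\|x\|^2-\|Ux\|^2\big)\ \ge 0. \tag{9}
$$

**Lemma 4.** *Let $U:H_1\to H_2$ and $V:H_2\to H_3$ be contractions. For all $x\in H_1$, $y\in H_2$ and $z\in H_3$,*
$$
Q_{VU}(x,z)^{1/2}\le Q_U(x,y)^{1/2}+Q_V(y,z)^{1/2}.
$$

*Proof.* In $H_2\oplus\mathbb C\oplus\mathbb C$, take
$$
X=\Big(Ux,\ \sqrt{\|x\|^2-\|Ux\|^2},\ 0\Big),\qquad
Y=(y,0,0),\qquad
Z=\Big(V^*z,\ 0,\ \sqrt{\|z\|^2-\|V^*z\|^2}\Big).
$$
These vectors have norms $\|x\|,\|y\|,\|z\|$, and
$$
\langle X,Y\rangle=\langle Ux,y\rangle,\qquad
\langle Y,Z\rangle=\langle Vy,z\rangle,\qquad
\langle X,Z\rangle=\langle VUx,z\rangle .
$$
So the assertion is $\|X-Z\|\le\|X-Y\|+\|Y-Z\|$. ∎

The two extra coordinates are scalar versions of the defect operators in Halmos's dilation [H].

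Let $\mathcal C_\bullet(\mathbf A,\mathbf B)$ be the set of even channels that intertwine all pairs in $D_\bullet$. By Theorem 1, $W^{\rm F}_\bullet$ is an infimum over this set.

For any channel $E$, the Kadison–Schwarz inequality $E(a)^*E(a)\le E(a^*a)$ and the identity $\nu E=\mu$ show that
$$
V_E:\ a\Lambda_\mu\mapsto E(a)\Lambda_\nu
$$
extends to a contraction $H_\mu\to H_\nu$. Clearly $V_{FE}=V_FV_E$. Writing $k\Lambda=(k_1\Lambda,\dots,k_d\Lambda)$, we have
$$
I_{\mathbf A,\mathbf B}(E)=Q_{V_E^{\oplus d}}(k\Lambda_\mu,\,l\Lambda_\nu)\ \ge0. \tag{10}
$$

**Proof of Theorem 2(a).** The channel $a\mapsto\mu(a)1$ lies in $\mathcal C_\bullet(\mathbf A,\mathbf B)$, so the distance is finite. The identity lies in $\mathcal C_\bullet(\mathbf A,\mathbf A)$ and has cost zero.

If $E\in\mathcal C_\bullet(\mathbf A,\mathbf B)$ and $F\in\mathcal C_\bullet(\mathbf B,\mathbf C)$, then $FE\in\mathcal C_\bullet(\mathbf A,\mathbf C)$. Lemma 4 and (10) give
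$$
I_{\mathbf A,\mathbf C}(FE)^{1/2}\le I_{\mathbf A,\mathbf B}(E)^{1/2}+I_{\mathbf B,\mathbf C}(F)^{1/2}.
$$
Taking infima proves the triangle inequality.

For attainment, regard $\mathcal C_\bullet(\mathbf A,\mathbf B)$ as a subset of $\prod_{a\in A}\{b\in B:\|b\|\le\|a\|\}$. This product is compact when each factor has the weak operator topology. Linearity, unitality, complete positivity, evenness and $\nu E=\mu$ are closed conditions. So is $E\phi=\psi E$, because it can be written as
$$
\langle\Lambda,E(\phi(a))b'\Lambda\rangle=\langle\Lambda,E(a)\psi'(b')\Lambda\rangle\qquad(a\in A,\ b'\in B').
$$
Thus $\mathcal C_\bullet(\mathbf A,\mathbf B)$ is compact. The cost is continuous, so it attains its minimum. ∎

**Proof of Theorem 2(b).** Let $E\in\mathcal C_{\sigma\sigma}(\mathbf A,\mathbf B)$. We show that $E^\sigma$ lies in $\mathcal C_{\sigma\sigma}(\mathbf B,\mathbf A)$ and has the same cost.

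*Step 1: $E^\sigma$ is a channel.* The bilinear form
$$
[a_1,a_2]_\mu=\langle\Lambda,a_1j(a_2)\Lambda\rangle=\langle a_1^*\Lambda,Ja_2^*\Lambda\rangle
$$
on $A$ is symmetric and nondegenerate, since $J$ is an antiunitary involution and $\Lambda$ is cyclic and separating. For every Markov map $E$, (2) gives
$$
[a,E^\sigma(b)]_\mu=[E(a),b]_\nu. \tag{11}
$$
Hence $E^{\sigma\sigma}=E$ and $(FE)^\sigma=E^\sigma F^\sigma$ for all composable Markov maps.

Putting $b_r'=j(b_r^*)$ in (8) shows that $E$ is completely positive if and only if
$$
\sum_{r,s}[E(a_r^*a_s),\,b_s^*b_r]_\nu\ge0
$$
for all finite families $a_r\in A$, $b_r\in B$. By (11), this sum equals $\sum_{r,s}[E^\sigma(b_s^*b_r),\,a_r^*a_s]_\mu$. The same criterion therefore shows that $E^\sigma$ is completely positive.

*Step 2: the costs agree.* Put $V=V_E$. Since $E$ intertwines the modular groups, $V\Delta_\mu^{it}=\Delta_\nu^{it}V$ for all $t$. The spectral theorem gives $V\Delta_\mu^{1/2}\subset\Delta_\nu^{1/2}V$. Thus
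$$
VJa^*\Lambda=V\Delta^{1/2}a\Lambda=\Delta^{1/2}E(a)\Lambda=JE(a)^*\Lambda=JVa^*\Lambda,
$$
so $VJ_\mu=J_\nu V$. Equation (11) says $J_\mu V_{E^\sigma}=V^*J_\nu$. Together these give
$$
V_{E^\sigma}=V_E^{\,*}. \tag{12}
$$
By (9) and (10), $I_{\mathbf B,\mathbf A}(E^\sigma)=I_{\mathbf A,\mathbf B}(E)$. So far we have used only $E\in\mathcal C_\sigma(\mathbf A,\mathbf B)$.

*Step 3: $E^\sigma$ is admissible.* It is even because $E$ is. Taking adjoints in $V\Delta_\mu^{it}=\Delta_\nu^{it}V$ and using (12) shows that it intertwines the modular groups. Taking KMS duals of $E\alpha_\upsilon^\sigma=\beta_\upsilon^\sigma E$ and $E\alpha_\upsilon=\beta_\upsilon E$ gives
$$
E^\sigma\beta_\upsilon=\alpha_\upsilon E^\sigma,\qquad
E^\sigma\beta_\upsilon^\sigma=\alpha_\upsilon^\sigma E^\sigma .
$$
Hence $W^{\rm F}_{\sigma\sigma}(\mathbf B,\mathbf A)\le W^{\rm F}_{\sigma\sigma}(\mathbf A,\mathbf B)$. Exchanging the systems gives equality. ∎

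**Proof of Theorem 2(c).** By (a), there is a channel $E$ of cost zero, in $\mathcal C_0(\mathbf A,\mathbf B)$ in case (i) and in $\mathcal C_\sigma(\mathbf A,\mathbf B)$ in case (ii). By (9) and (10), $E(k_m)=l_m$ for each $m$, and
$$
\|V_Ea\Lambda\|=\|a\Lambda\| \tag{13}
$$
for $a=k_m$.

Equation (13) also holds for $a=k_m^*$. In case (i) this is immediate. In case (ii), (13) is equivalent to $V_E^*V_Ea\Lambda=a\Lambda$, and hence by (12) to $E^\sigma E(a)=a$. The last condition is stable under adjoints.

By (13), $\nu$ annihilates the positive element $E(a^*a)-E(a)^*E(a)$, which is therefore zero for $a=k_m$ and $a=k_m^*$. Choi's theorem [C] states that if a unital completely positive map satisfies $E(a^*a)=E(a)^*E(a)$, then $E(xa)=E(x)E(a)$ for all $x$. So $E$ is multiplicative on the unital $*$-algebra generated by $k$. By normality, it is a $*$-homomorphism on $A$.

It is injective because $\nu E=\mu$ is faithful. Its range is a von Neumann algebra containing every $l_m$, so it is onto. The remaining properties hold because $E\in\mathcal C_0(\mathbf A,\mathbf B)$. ∎

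**Remark.** Lemma 4 also applies to the De Palma–Trevisan divergence treated in [W]. Let $\rho,\tau$ be density operators, and let $E$ be a normal unital completely positive map with $E_*(\tau)=\rho$. The map
$$
U:\rho^{1/4}x\rho^{1/4}\mapsto\tau^{1/4}E(x)\tau^{1/4}
$$
is a contraction for the Hilbert–Schmidt norm [W, Lemma 3.1], and these maps compose. The cost in [W] has the form $Q_{U^{\oplus d}}$. Its subadditivity therefore follows from Lemma 4 without the integral representation.
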